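\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\fa}{\varphi}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\nn}[1]{[\![#1]\!]}
\allowdisplaybreaks

\title{Sharp $L^p$-Boltzmann-Gibbs principle\\ via the one-site Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

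\begin{abstract}
We prove the $L^p$-Boltzmann-Gibbs principle of every order, for all $p\ge2$ and all local observables in $L^p$, for the asymmetric Ginzburg-Landau interface model on a one-dimensional periodic lattice. The potential need not be convex: the estimate holds if and only if the one-site measure satisfies a Poincar\'e inequality. The error bound is uniform in the asymmetry. For the symmetric dynamics we prove a matching lower bound in all three parameters, namely the system size, the block size and the time.
\end{abstract}

\section{Introduction}

The Boltzmann-Gibbs principle goes back to the work of Rost and of Brox and Rost \cite{BR} on equilibrium fluctuations. Consider a stochastic lattice system with one conserved quantity and equilibrium states $\mu_u$ indexed by its density $u$. The principle says that, after summation in space and integration over a long time, a local function $f$ is felt only through its ensemble average $\tilde f(u)=E^{\mu_u}[f]$. Suppose that $\tilde f$ \emph{vanishes to order $k$} at the reference density $u_0$, meaning that $\tilde f^{(j)}(u_0)=0$ for $0\le j<k$. One then expects the replacement
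\begin{equation}\label{eq:heur}
f(\tau_x\eta)\approx\frac{\tilde f^{(k)}(u_0)}{k!}\big(\eta^{(\ell)}(x)-u_0\big)^k,
\end{equation}
with a suitable centering of the power. Here $\tau_x$ is the shift and $\eta^{(\ell)}(x)$ is the average of $\eta$ over a block of $2\ell$ sites around $x$. The case $k=1$ governs Gaussian fluctuations. The case $k=2$, due to Gon\c{c}alves and Jara \cite{GJ14}, leads to the KPZ equation.

Most estimates of the error in \eqref{eq:heur} are in $L^2$. The usual proof combines a spectral gap for canonical measures with the equivalence of ensembles \cite{GJ14}, \cite{GJSe}, \cite{BFS}. For the Ginzburg-Landau model it was carried out in \cite{DGP}, for bounded smooth perturbations of uniformly convex potentials. For particular polynomial observables the spectral gap can be avoided \cite{GJSi}, \cite{GRS}; for interacting diffusions, integration by parts serves this purpose \cite{JM}, \cite{H}. Estimates depending on the degree of the observable appear in \cite{GJ13}, \cite{G} and, through duality, in \cite{ACR}. In a Gaussian setting, $L^p$ bounds were obtained in \cite{GuJ}.

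The closest work is that of Funaki \cite{F}, who proved $L^p$ estimates for $k=1,2$ for the Ginzburg-Landau model by means of the Littlewood-Paley-Stein inequality. The table compares Theorem 3.1 of \cite{F} with our result. The last two rows give the square of the error constant \eqref{eq:cK}, for a system of size $N$ run up to time $N^2T$.
\begin{center}
\begin{tabular}{l|c|c}
 & \cite{F} & Theorem \ref{thm:main}\\ \hline
potential & $0<c_-\le V''\le c_+$ & one-site Poincar\'e inequality\\
exponents & $p\ge4$, $f\in L^{p'}$, $p'>p$ & $p\ge2$, $f\in L^p$\\
test function & $L^p$ norm & $L^2$ norm\\
$k=1$ & $\ell^2/N+TN^2/\ell^2$ & $\ell^2/N+\sqrt T+T$\\
$k=2$ & $\ell/N+TN^2/\ell^3$ & $(\ell+\log(1+N^2T)+T)/N$
\end{tabular}
\end{center}
For $k=2$ our bound uses an unbiased centering of the square; Corollary \ref{cor:main} treats the centering of \cite{F}. We also cover every $k\ge3$. We then show that the rates cannot be improved (Theorem \ref{thm:lower}) and that the Poincar\'e inequality cannot be weakened (Theorem \ref{thm:nec}).

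The proof never inverts the generator. It writes the error as the divergence of an explicit vector field and applies the forward-backward martingale decomposition of Lyons and Zheng \cite{LZ} to that field. Neither canonical measures nor the equivalence of ensembles are used.

Section \ref{sec:model} describes the model and Section \ref{sec:BG} states the results. Section \ref{sec:tools} collects the tools, Section \ref{sec:upper} proves the upper bound, and Section \ref{sec:lower} proves the two converse statements. Appendix \ref{sec:app} constructs the dynamics for a general potential.

Our lower bound is proved for the symmetric dynamics. Thus the upper bound is optimal among bounds uniform in the asymmetry; we do not determine the rate for a fixed nonzero asymmetry. The question in \cite{F} whether the Littlewood-Paley-Stein inequality itself extends to non-convex potentials is bypassed here, and not answered.

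\section{The Ginzburg-Landau interface model}\label{sec:model}

\subsection{The dynamics and its stationary measures}

Let $\T_N=\Z/N\Z$, $N\ge3$, and let $|x|$ denote the distance from $x$ to $0$ in $\T_N$. Given $V\in C^2(\R)$ and $\ga\in\R$, the tilt process $\eta_t\in\R^{\T_N}$ solves
\begin{equation}\label{eq:SDE}
\begin{aligned}
d\eta_t(x)&=d\phi_t(x+1)-d\phi_t(x),\\
d\phi_t(x)&=\big\{(\tfrac12+\ga)V'(\eta_t(x))-(\tfrac12-\ga)V'(\eta_t(x-1))\big\}dt+dB_t(x),
\end{aligned}
\end{equation}
where the $B(x)$ are independent Brownian motions.

Our only standing assumption is that $e^{-V(\zeta)+\la\zeta}$ is integrable for $\la$ in a neighborhood of some $\la_0$. Let $u(\la)$ be the mean of the corresponding probability measure. Since $u'(\la)>0$, we may denote this measure by $\nu_u$, where $u=u(\la)$. We write $\var(u)$ for its variance, and set $\mu_u=\nu_u^{\otimes\T_N}$ and $u_0=u(\la_0)$. The process always starts from $\mu_{u_0}$, and $\E$ denotes its expectation.

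\begin{lem}\label{lem:exist}
The solution of \eqref{eq:SDE} does not explode and is stationary. For each $\theta>0$, the process $(\eta_{\theta-t})_{0\le t\le\theta}$ has the law of the solution with $-\ga$ in place of $\ga$.
\end{lem}

This is known for the potentials of \cite{DGP}; the general case is proved in Appendix \ref{sec:app}.

\subsection{The generator in divergence form}

Set $\partial_x=\partial/\partial\eta(x)$ and $D_x=\partial_{x-1}-\partial_x$. Their adjoints with respect to $\mu_{u_0}$ are
$$
\partial_x^*=-\partial_x+V'(\eta(x))-\la_0,\qquad D_x^*=\partial_{x-1}^*-\partial_x^*.
$$
By It\^o's formula and summation by parts, the generator acts on $\psi\in C_c^\infty$ as
\begin{equation}\label{eq:gen}
L\psi=-\sum_{x\in\T_N}D_x^*\Big\{\tfrac12D_x\psi+\ga(\partial_{x-1}+\partial_x)\psi\Big\}.
\end{equation}

\section{Boltzmann-Gibbs principle of all orders}\label{sec:BG}

\subsection{Main results}

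We consider the following condition on the one-site measure.
\begin{itemize}
\item[(P)] There is $C_P<\infty$ such that $\mathrm{Var}_{\nu_{u_0}}(\fa)\le C_P\int(\fa')^2d\nu_{u_0}$ for every bounded Lipschitz function $\fa$ on $\R$.
\end{itemize}
It holds for every convex $V$ \cite{Bo}, and it is stable under bounded perturbations of $V$. In particular it covers all confining polynomial potentials, such as $\zeta^4-b\zeta^2$. An explicit criterion follows from \cite{M}. It fails for $V(\zeta)=\zeta^2(2+\sin\zeta)$.

Let $\La_\ell=[-\ell,\ell-1]\cap\Z$ and $\eta^{(\ell)}=\frac1{2\ell}\sum_{y\in\La_\ell}\eta(y)$. Write $\tau_x\eta=\eta(\cdot+x)$ and $\tau_xF(\eta)=F(\tau_x\eta)$. For the power in \eqref{eq:heur} we take the unbiased estimator of $(u-u_0)^k$,
$$
Q_k^\ell=\binom{2\ell}{k}^{-1}\sum_{A\subset\La_\ell,\,|A|=k}\ \prod_{y\in A}(\eta(y)-u_0),
$$
and we set
$$
r^{\ell;k}=f-\frac{\tilde f^{(k)}(u_0)}{k!}\,Q_k^\ell .
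$$
Thus $Q_1^\ell=\eta^{(\ell)}-u_0$, and $Q_2^\ell=(\eta^{(\ell)}-u_0)^2-s_\ell^2/(2\ell)$, where $s_\ell^2=\frac1{2\ell-1}\sum_{y\in\La_\ell}(\eta(y)-\eta^{(\ell)})^2$ is the sample variance. For a local $f\in L^2(\mu_{u_0})$, the function $\tilde f$ is smooth near $u_0$, and each derivative at $u_0$ is bounded by a multiple of $\|f\|_{L^2(\mu_{u_0})}$.

Let $\eta^N_t=\eta_{N^2t}$. For a function $F$, let $\cK_p(F)$ be the smallest constant such that
\begin{multline}\label{eq:cK}
\E\bigg[\sup_{0\le t\le T}\Big|\int_0^t\sum_{x\in\T_N}h(s,x)F(\tau_x\eta_s^N)\,ds\Big|^p\bigg]\\
\le\cK_p(F)^p\Big(\int_0^T\frac1N\sum_{x\in\T_N}h(t,x)^2dt\Big)^{p/2}
\end{multline}
for all deterministic $h$. Finally, put
\begin{equation}\label{eq:R}
\begin{aligned}
\Phi_j(t)&=\int_0^t(1+s)^{-j/2}ds,\\
R_k(\ell)&=\Phi_{k-1}(\ell^2\wedge N^2T)+\Phi_k(N^2T)+TN^{2-k}.
\end{aligned}
\end{equation}

\begin{thm}\label{thm:main}
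Assume {\rm(P)}. Let $2\le p<\infty$ and $k,\ell_0\ge1$. There is $C=C(V,u_0,p,k,\ell_0)$ with the following property. Let $f\in L^p(\mu_{u_0})$ depend only on $\eta_{\La_{\ell_0}}$, and let $\tilde f$ vanish to order $k$ at $u_0$. Then, for all $\ga\in\R$, $T>0$ and $\max\{\ell_0,k/2\}\le\ell<N/2$,
\begin{equation}\label{eq:main}
\cK_p(r^{\ell;k})^2\le C\,\frac{R_k(\ell)}N\,\|f\|_{L^p(\mu_{u_0})}^2 .
\end{equation}
\end{thm}

Up to a constant, $R_k(\ell)$ is at most
$$
\begin{array}{ll}
\ell^2+N\sqrt T+NT\quad(k=1),\qquad&\ell+\log(1+N^2T)+T\quad(k=2),\\[1mm]
\log(1+\ell)+T/N\quad(k=3),&1+TN^{2-k}\quad(k\ge4),
\end{array}
$$
and it is of this order when $N^2T\ge\ell^2$. The next theorem shows that every term is needed, for a generic observable.

\begin{thm}\label{thm:lower}
Let $\ga=0$, and let $f$ be as in Theorem \ref{thm:main}, with $\tilde f^{(k)}(u_0)\ne0$ and $\tilde f^{(k+1)}(u_0)\ne0$. There is $c>0$, independent of $N,\ell,T$, such that
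$$
\cK_p(r^{\ell;k})^2\ge c\,R_k(\ell)/N
$$
for all $T>0$ and $\max\{\ell_0,k/2\}\le\ell<N/2$.
\end{thm}

For any potential, stationarity and independence alone give $\cK_p(r^{\ell;k})^2\le CNT\|f\|^2_{L^p(\mu_{u_0})}$; see \eqref{eq:static}. Without (P), time averaging gains nothing over this bound.

\begin{thm}\label{thm:nec}
Suppose that {\rm(P)} fails. For all $p\ge2$ and all $k,N,T,\ga$,
$$
\sup_f\ \cK_p(f)^2\big/\|f\|^2_{L^p(\mu_{u_0})}\ge NT,
$$
where $f$ ranges over the nonzero $L^p$ functions of $\eta(0)$ such that $\tilde f$ vanishes to order $k+1$ at $u_0$.
\end{thm}

For these functions $r^{\ell;k}=f$. Since $R_k(\ell)/N$ stays bounded as $N\to\infty$ with $\ell$ and $T$ fixed, the conclusion of Theorem \ref{thm:main}, for any one choice of $p$ and $k$, is equivalent to (P).

In applications one wants a function of the block average alone.

\begin{cor}\label{cor:main}
In the setting of Theorem \ref{thm:main}, let $k=2$ and $\bar\eta=\eta^{(\ell)}-u_0$.

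\noindent{\rm(1)} The remainder $r=f-\frac12\tilde f''(u_0)\{\bar\eta^2-\frac{\var(u_0)}{2\ell+1}\}$ used in \cite{F} satisfies
$$
\cK_p(r)^2\le C\Big(\frac\ell N+\frac{TN}{\ell^2}+\frac{TN^2}{\ell^4}\Big)\|f\|_{L^p(\mu_{u_0})}^2 .
$$
The last term is absent if $2\ell+1$ is replaced by $2\ell$.

\noindent{\rm(2)} The bound \eqref{eq:main} remains true when $Q_2^\ell$ is replaced by
$$
\hat Q^\ell=\Big(1+\frac{\var''(u_0)}{4\ell}\Big)^{-1}\Big\{\bar\eta^2-\frac{\var(u_0)+\var'(u_0)\bar\eta}{2\ell}\Big\}.
$$
\end{cor}

By H\"older's inequality, the last factor in \eqref{eq:cK} is at most $T^{(p-2)/2}\int_0^T\frac1N\sum_x|h(t,x)|^pdt$. Hence Theorem \ref{thm:main} with $k=1$ and Corollary \ref{cor:main}(1) contain both estimates of \cite[Theorem 3.1]{F}.

\begin{rem}
The range $p\ge2$ is optimal too. Let $f$ be a continuous compactly supported function of $\eta(0)$, orthogonal to the polynomials of degree at most $k$. Taking $h\equiv1$ and $T\downarrow0$, the bound \eqref{eq:main} implies $\|\sum_x\tau_xf\|_{L^p}\le C\sqrt N\|f\|_{L^p}$. As the support of $f$ shrinks to a point, the ratio of the two norms tends to $N^{1/p}$. So \eqref{eq:main} is false for $1\le p<2$.
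\end{rem}

\subsection{Outline of the proof of Theorem \ref{thm:main}}

The time integral of a divergence $\sum_xD_x^*G_x$ is the sum of a forward and a backward martingale. Their quadratic variations involve only $G$, whatever $\ga$ is (Lemma \ref{lem:ito}).

Integrating in one variable at a time, we write a local function as $g=E[g]+\sum_x\partial_x^*g_x$. This is not of the required form, because $\partial_x$ does not respect the conservation law. However, if $g_x$ does not depend on $\eta(y)$, then
$$
\partial_x^*g_x=(\partial_x^*-\partial_y^*)g_x+g_xW_y,\qquad W_y=V'(\eta(y))-\la_0 .
$$
Iteration expands $g$, up to divergences, in products of the $W$'s. Its coefficients add up to the Taylor coefficients of $\tilde g$ in the variable $\la$ (Proposition \ref{prop:exp}). Since $W_y-W_{y+1}$ is itself a divergence, each factor can be spread over larger and larger blocks, as in the multiscale argument of \cite{GJ14}, \cite{GJSi} (Lemma \ref{lem:scale}).

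Two difficulties arise when only (P) is assumed. First, $g_x$ need not belong to $L^p$. A Hardy-type estimate shows that the quadratic variation has the right moments nevertheless (Lemma \ref{lem:hardy}). Second, $W_y$ need not be integrable. We therefore choose $y$ as the first site, in a prescribed list, at which $\eta(y)$ lies in a fixed compact set. This is in the spirit of the use of good configurations in \cite{BGS}.

\section{Tools for the proof of Theorem \ref{thm:main}}\label{sec:tools}

Translating $\eta$ and adding an affine function to $V$, we assume from now on that $u_0=\la_0=0$ and that $\rho=e^{-V}$ is the density of $\nu=\nu_0$. We write $\mu=\mu_0$, $E=E^\mu$ and $\sigma^2=\var(0)$. The symbol $E_x$ denotes integration in $\eta(x)$ only, and $\|\cdot\|_p$ is the $L^p$ norm on configuration space or on path space. Constants $C,c>0$ never depend on $N,\ell,T,\ga$.

We work in microscopic time, with horizon $\theta=N^2T$. Let $|h|_q$ be the $L^q$ norm on $[0,\theta]\times\T_N$, with counting measure in space, and let
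$$
\cA_t(h,F)=\int_0^t\sum_zh(s,z)\,\tau_zF(\eta_s)\,ds,\qquad K(F)=\sup_{|h|_2\le1}\Big\|\sup_{t\le\theta}|\cA_t(h,F)|\Big\|_p .
$$
A change of variables gives $\cK_p(F)^2=K(F)^2/N$, and
$$
R_k(\ell)=\Phi_{k-1}(\ell^2\wedge\theta)+\Phi_k(\theta)+\theta N^{-k}.
$$
Let $\nn F$ be defined as $K(F)$, but with $h$ restricted to $\mathcal H=\{|h|_2\le1,\ |h|_\infty\le1\}$. If $|h|_2\le1$, then $|h1_{\{|h|>1\}}|_1\le1$. Therefore
\begin{equation}\label{eq:split}
\nn F\le K(F)\le\nn F+\|F\|_p .
\end{equation}
We also use the seminorm
$$
\|g\|_*=\sup_{h\in\mathcal H}\big\|\cA_\theta(h^2,g^2)^{1/2}\big\|_p ,
$$
which is monotone in $|g|$. The inequalities of Minkowski and Schwarz give
\begin{equation}\label{eq:triv}
\|g\|_*\le\|g\|_p,\qquad\nn g\le\sqrt{\theta N}\,\|g\|_*,\qquad K(g)\le\sqrt{\theta N}\,\|g\|_p .
\end{equation}

\subsection{It\^o-Tanaka trick for vector fields}

For $F\in L^1(\mu)$ and $G_x\in L^2(\mu)$, the identity $F=\sum_xD_x^*G_x$ means that $E[F\psi]=\sum_xE[G_xD_x\psi]$ for all $\psi\in C_c^\infty$. Identities involving $\partial_x^*$ are understood in the same way. The next lemma is a version of the decomposition in \cite{LZ}. The usual It\^o-Tanaka trick \cite{GuJ}, \cite{F} is the case where $G$ is a gradient.

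\begin{lem}\label{lem:ito}
Let $F(s,\cdot)=\sum_ih_i(s)F^i$ and $G(s,\cdot)=\sum_ih_i(s)G^i$ be finite sums, where $h_i\in L^2[0,\theta]$ and $F^i=\sum_xD_x^*G^i_x$. For $q\ge2$,
$$
\Big\|\sup_{t\le\theta}\Big|\int_0^tF(s,\eta_s)ds\Big|\Big\|_q\le C_q\Big\|\Big(\int_0^\theta\sum_xG_x(s,\eta_s)^2ds\Big)^{1/2}\Big\|_q,
$$
where $C_q$ depends only on $q$.
\end{lem}

\begin{proof}
Since $\sum_xD_x=0$, subtracting $N^{-1}\sum_yG_y$ from each $G_x$ does not change $F$, and it does not increase $\sum_xG_x^2$. So we may assume $\sum_xG_x=0$ and write $G_x=g_{x-1}-g_x$, with $g$ a fixed linear function of $G$. Then $\sum_xg_x\,d\eta_t(x)=\sum_xG_x\,d\phi_t(x)$.

By Lemma \ref{lem:exist}, $\hat\eta_t=\eta_{\theta-t}$ solves \eqref{eq:SDE} with $-\ga$ and some Brownian motions $\hat B(x)$. Only their differences, which are determined by $\hat\eta$, enter below. Set
$$
M_t=\int_0^t\sum_xG_x(s,\eta_s)dB_s(x),\qquad\hat M_t=\int_0^t\sum_xG_x(\theta-s,\hat\eta_s)d\hat B_s(x).
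$$
The lemma follows from the Burkholder-Davis-Gundy inequality once we show that
\begin{equation}\label{eq:LZ}
\int_0^tF(s,\eta_s)ds=M_t+\hat M_\theta-\hat M_{\theta-t}.
\end{equation}

First let $G\in C_c^2$ be independent of time. Consider the It\^o integral of $\sum_xg_x\,d\eta(x)$ over $[0,t]$ and that of $\sum_xg_x\,d\hat\eta(x)$ over $[\theta-t,\theta]$. Comparing Riemann sums, we see that they add up to
$$
-\sum_x\langle g_x(\eta),\eta(x)\rangle_t=-\int_0^t\sum_xD_xG_x(\eta_s)ds .
$$
In the sum of their drifts $\ga$ cancels, leaving $\sum_xG_x\{V'(\eta(x))-V'(\eta(x-1))\}$. This proves \eqref{eq:LZ} in this case.

For a general time-independent pair, take smooth cutoffs $\chi_n\to1$ with $0\le\chi_n\le1$ and $\|\nabla\chi_n\|_\infty\to0$. Then $\sum_xD_x^*(\chi_nG_x)=\chi_nF-\sum_xG_xD_x\chi_n$. Next multiply this compactly supported pair by the density of $\mu$, mollify, and divide by the density. We obtain $C_c^2$ fields which converge to $G$ in $L^2(\mu)$ and whose divergences converge to $F$ in $L^1(\mu)$. By stationarity, both sides of \eqref{eq:LZ} converge in probability. Finally, \eqref{eq:LZ} extends to step functions $h_i$ by linearity, and to $h_i\in L^2$ by approximation.
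\end{proof}

\begin{cor}\label{cor:ito}
{\rm(1)} Let $F=(\partial_x^*-\partial_y^*)g$, with $F\in L^1(\mu)$ and $g\in L^2(\mu)$. For $q\ge2$ and $|h|_2<\infty$,
\begin{equation}\label{eq:divq}
\Big\|\sup_{t\le\theta}|\cA_t(h,F)|\Big\|_q\le C_q|x-y|\,\|\cA_\theta(h^2,g^2)\|_{q/2}^{1/2}.
\end{equation}
In particular,
\begin{equation}\label{eq:div}
\nn F\le C|x-y|\,\|g\|_* .
\end{equation}
{\rm(2)} There is a universal constant $C$ such that, for every Lipschitz $\psi$,
\begin{equation}\label{eq:incr}
\E\Big[\sup_{t\le\theta}|\psi(\eta_t)-\psi(\eta_0)|^2\Big]\le C(1+\ga^2)\,\theta\sum_x\|\partial_x\psi\|_2^2 .
\end{equation}
\end{cor}

\begin{proof}
(1) We may assume $y=x+d$ with $d=|x-y|$. Then $\partial_x-\partial_y=\sum_{d'=1}^dD_{x+d'}$. Hence $\sum_zh(s,z)\tau_zF$ is the divergence of a sum of $d$ fields, each with squared Euclidean norm $\sum_zh(s,z)^2\tau_zg^2$.

(2) For $\psi\in C_c^\infty$, use It\^o's formula, \eqref{eq:gen} and Lemma \ref{lem:ito}. The general case follows by cutoff, mollification and Fatou's lemma.
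\end{proof}

\subsection{Estimates at a fixed time}

Let $\delta_y(F)=\|F-E_yF\|_p$ and $\Delta(F)=\sum_y\delta_y(F)$. These are essentially the dependence coefficients of \cite{W}.

\begin{lem}
For $B\subset\T_N$ and $X\in L^p(\mu)$,
\begin{equation}\label{eq:ES}
\big\|X-E[X|\eta_B]\big\|_p^2\le C\sum_{y\notin B}\delta_y(X)^2,\qquad\big\|E[X|\eta_B]-E[X]\big\|_p\le\sum_{y\in B}\delta_y(X).
\end{equation}
Moreover, if $E[F]=0$, then
\begin{equation}\label{eq:static}
K(F)\le C\sqrt\theta\,\Delta(F).
\end{equation}
\end{lem}

\begin{proof}
Reveal the variables one at a time, starting with those in $B$. The martingale difference at $y$ is a conditional expectation of $X-E_yX$, so its $L^p$ norm is at most $\delta_y(X)$. The first bound in \eqref{eq:ES} follows from Burkholder's inequality and Minkowski's inequality in $L^{p/2}$. The second is the triangle inequality.

Since $\delta_y(\tau_zF)=\delta_{y-z}(F)$, the case $B=\emptyset$ and Young's inequality give $\|\sum_zh(s,z)\tau_zF\|_p\le C\|h(s,\cdot)\|_{\ell^2}\Delta(F)$. Integrate this in $s$.
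\end{proof}

\subsection{Integration in one variable}

We assume (P) from here to the end of Section \ref{sec:upper}. The following construction is a dyadic form of the condition in \cite{M}. Cut the half-line to the right of the median of $\nu$ into consecutive intervals $I_1,I_2,\dots$ with $\nu(I_j)=2^{-j-1}$. Cut the left half-line in the same way. We call these intervals \emph{shells}, and define $\kappa=\nu(I)/\rho$ on each shell $I$. Then
\begin{equation}\label{eq:kappa}
\frac1{\nu(I)}\int_I\kappa^2d\nu=\nu(I)\int_I\frac{d\zeta}{\rho(\zeta)}\le2C_P .
\end{equation}
Indeed, for $I=I_j$ let $\fa(\zeta)=\int_{-\infty}^\zeta1_I/\rho$ and $b=\int_I1/\rho$. This function vanishes on a set of measure $1/2$ and equals $b$ on a set of measure $\nu(I)$. So (P) gives $\frac12\nu(I)b^2\le C_Pb$. The left shells are treated symmetrically.

A function on $\R^{\T_N}$ is \emph{$x$-regular} if it is constant in $\eta(x)$ on each shell. Given $g$, let $v_g$ be the smallest $x$-regular function with $|g|\le\kappa(\eta(x))v_g$ a.e., and set $\|g\|_{(x)}=\|v_g\|_p$. Define
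$$
S_xg=\frac1{\rho(\eta(x))}\int_{\eta(x)}^\infty(g-E_xg)\,d\nu,
$$
the integral being taken in the $x$-th variable. Then $\partial_x^*S_xg=g-E_xg$.

\begin{lem}\label{lem:S}
We have
$$
\|g\|_2+\|E_xg\|_p+\|S_xg\|_{(x)}\le C\min\{\|g\|_p,\|g\|_{(x)}\}.
$$
\end{lem}

\begin{proof}
The bound on $\|g\|_2$ follows from \eqref{eq:kappa}. Let $\bar g$ be the $x$-regular function obtained by averaging $|g|$ over each shell in the variable $\eta(x)$. By \eqref{eq:kappa} again, $\|\bar g\|_p\le C\min\{\|g\|_p,\|g\|_{(x)}\}$. Also $E_x|g|=E_x\bar g$, which gives the bound on $E_xg$.

Let $\bar g_j$ be the value of $\bar g$ on $I_j$. For $\eta(x)\in I_j$,
$$
|S_xg|\le\kappa(\eta(x))\sum_{i\ge0}2^{-i}\big(\bar g_{j+i}+E_x\bar g\big).
$$
The shift $(\bar g_j)\mapsto(\bar g_{j+i})$ has norm at most $2^{i/p}$ in $L^p$. So the sum has $L^p$ norm at most $C\|\bar g\|_p$. On the left shells, use $\int_{\eta(x)}^\infty=-\int_{-\infty}^{\eta(x)}$ and argue in the same way.
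\end{proof}

\subsection{A Hardy-type estimate along the dynamics}

Fix a function $a\in C_c^\infty(\R)$ with $0\le a\le1$ and $a\not\equiv0$. The next lemma shows that the singular factor $\kappa$ is harmless for $\|\cdot\|_*$.

\begin{lem}\label{lem:hardy}
Let $x\ne y$, and let $v\ge0$ be $x$-regular and independent of $\eta(y)$. Then
$$
\big\|\kappa(\eta(x))\,a(\eta(y))\,v\big\|_*\le C|x-y|\,\|v\|_p .
$$
\end{lem}

\begin{proof}
On a shell $I$ with right endpoint $\zeta_I$, let $\bar\kappa$ be the $\nu$-average of $\kappa^2$ over $I$, and set
$$
\chi(\zeta)=\frac1{\rho(\zeta)}\int_\zeta^{\zeta_I}(\kappa^2-\bar\kappa)\,d\nu .
$$
By \eqref{eq:kappa}, $\bar\kappa\le2C_P$ and $|\chi|\le2C_P\kappa$. Moreover, $\chi$ vanishes at both ends of each shell. Below, $\kappa,\bar\kappa,\chi$ are evaluated at $\eta(x)$, and $a$ at $\eta(y)$.

Let $\Psi\ge0$ be an $x$-regular $L^2$ function independent of $\eta(y)$. Then $\partial_x^*(\chi\Psi)=(\kappa^2-\bar\kappa)\Psi$, and so
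$$
\kappa^2a^2\Psi=\bar\kappa a^2\Psi+(\partial_x^*-\partial_y^*)(\chi a^2\Psi)+\chi\Psi\,\partial_y^*(a^2).
$$
Since $a$ has compact support, $|\chi\,\partial_y^*(a^2)|\le C\kappa a\le\frac12\kappa^2a^2+C$. Hence, pointwise,
\begin{equation}\label{eq:hardy}
\kappa^2a^2\Psi\le C\Psi+2(\partial_x^*-\partial_y^*)(\chi a^2\Psi).
\end{equation}

For $q\ge1$, let $b_q$ be the best constant in $\|\cA_\theta(H,\kappa^2a^2\Psi)\|_q\le b_q\|\Psi\|_q$. Here $0\le H\le1$, $|H|_1\le1$, and $\Psi\ge0$ is $x$-regular and independent of $\eta(y)$. By stationarity and \eqref{eq:kappa}, $b_1\le2C_P$. By \eqref{eq:hardy} and \eqref{eq:divq},
$$
\|\cA_\theta(H,\kappa^2a^2\Psi)\|_{2q}\le C\|\Psi\|_{2q}+C_q|x-y|\,\|\cA_\theta(H^2,\kappa^2a^2\Psi^2)\|_q^{1/2}.
$$
Thus $b_{2q}\le C+C_q|x-y|\sqrt{b_q}$. By induction, $b_q\le C_q|x-y|^2$ for $q=1,2,4,\dots$. The map $\Psi\mapsto\cA_\theta(H,\kappa^2a^2\Psi)$ is linear and positive on the $L^q$ spaces of a fixed sub-$\sigma$-field. The Riesz-Thorin theorem therefore extends the bound to all $q\ge1$. Now take $q=p/2$, $H=h^2$ and $\Psi=v^2$.
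\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:upper}

Set $J=\max\{k+1,4\}$, and fix $\La\subset\T_N$ with $|\La|\le2\ell_0+k$. The constants below do not depend on the positions of the points of $\La$.

List the points of $\T_N\setminus\La$ in increasing order and distribute them periodically into classes $\cC_0,\dots,\cC_J$. Any $d$ consecutive sites then contain at least $d/(J+1)-C$ points of each class. Let $a^i_y=1_{\cC_i}(y)a(\eta(y))$. For $x\in\T_N$ and $0\le d<N$, define
$$
\alpha^i_{x,d}=a^i_{x+d}\prod_{0\le d'<d}(1-a^i_{x+d'}),\qquad\beta^i=\prod_{y\in\T_N}(1-a^i_y),
$$
and, for $1\le n\le N$,
$$
W^i_x=\sum_{d=0}^{N-1}\partial^*_{x+d}\,\alpha^i_{x,d},\qquad W^i_{x,n}=\frac1n\sum_{b=0}^{n-1}W^i_{x+b}.
$$
These functions are bounded and depend only on $\eta_{\cC_i}$. In particular, functions with different upper indices are independent. Since $\|1-a\|_{L^p(\nu)}<1$,
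\begin{equation}\label{eq:alpha}
\sum_{d=0}^{N-1}\alpha^i_{x,d}=1-\beta^i,\qquad\Big\|\prod_{0\le d'<d}(1-a^i_{x+d'})\Big\|_p\le Ce^{-cd}\quad(0\le d\le N).
\end{equation}

We call $\omega$ a \emph{weight} if either $\omega=1$, or $\omega=g(1-\beta^0)$, where $g$ depends only on $\eta_\La$ and $\|g\|_{(y)}\le1$ for some $y\in\La$.

\begin{lem}\label{lem:W}
Let $1\le i\le J$.

\noindent{\rm(1)} We have $E[W^i_{x,n}]=0$, $\Delta(W^i_{x,n})\le C$ and $\|W^i_{x,n}\|_p\le Cn^{-1/2}$.

\noindent{\rm(2)} With $\xi^i_{x,d}=a^i_x\alpha^i_{x+1,d-1}$,
\begin{equation}\label{eq:exch}
W^i_x-W^i_{x+1}=\sum_{d=1}^{N-1}(\partial_x^*-\partial_{x+d}^*)\,\xi^i_{x,d}.
\end{equation}
{\rm(3)} Let $\omega$ be a weight, and let $Z$ be a bounded function of the variables in $\cC_1\cup\dots\cup\cC_J$. Then
\begin{equation}\label{eq:weight}
\|\omega Z\|_*\le C\|Z\|_p .
\end{equation}
If in addition $Z$ does not depend on $\eta_{\cC_i}$, then
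\begin{equation}\label{eq:move}
\nn{\omega\,(W^i_x-W^i_{x+1})Z}\le C\|Z\|_p .
\end{equation}
\end{lem}

\begin{proof}
(1) The $d$-th summand of $W^i_x$ has mean zero and depends only on the sites $x,\dots,x+d$. Its $L^p$ norm is at most $Ce^{-cd}$, because $-a'+V'a$ is bounded. Hence $\delta_{x+d}(W^i_x)\le Ce^{-cd}$ for $0\le d<N$. It follows that $\delta_y(W^i_{x,n})\le C/n$ and $\Delta(W^i_{x,n})\le C$. The bound on the norm follows from \eqref{eq:ES}.

(2) For $1\le d<N$ we have $\alpha^i_{x,d}-\alpha^i_{x+1,d-1}=-\xi^i_{x,d}$. At the remaining site $x$,
$$
\alpha^i_{x,0}-\alpha^i_{x+1,N-1}=a^i_x\Big\{1-\prod_{y\ne x}(1-a^i_y)\Big\}=\sum_{d=1}^{N-1}\xi^i_{x,d}.
$$

(3) For $\omega=1$, \eqref{eq:weight} is contained in \eqref{eq:triv}. Otherwise write $1-\beta^0=\sum_d\alpha^0_{y,d}$. Only terms with $y+d\in\cC_0$ occur, and for these
$$
|g\,\alpha^0_{y,d}Z|\le\kappa(\eta(y))\,a(\eta(y+d))\cdot v_g|Z|\prod_{0\le d'<d}(1-a^0_{y+d'}).
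$$
Lemma \ref{lem:hardy}, independence and \eqref{eq:alpha} give $\|g\alpha^0_{y,d}Z\|_*\le Cd\,e^{-cd}\|Z\|_p$. Summing over $d$ proves \eqref{eq:weight}.

The function $\xi^i_{x,d}$ vanishes unless both $x$ and $x+d$ lie in $\cC_i$. So the factor $\omega Z$ can be moved inside the derivatives in \eqref{eq:exch}. Since $\|\xi^i_{x,d}Z\|_p\le Ce^{-cd}\|Z\|_p$, the bound \eqref{eq:move} follows from \eqref{eq:div} and \eqref{eq:weight}.
\end{proof}

For $1\le j\le J$ and $\bx=(x_1,\dots,x_j)\in\T_N^j$, set
$$
Y_{\bx,n}=\prod_{i=1}^jW^i_{x_i,n},\qquad Y_\bx=Y_{\bx,1},\qquad Y_\emptyset=1 .
$$
We write $\mathbf 0=(0,\dots,0)\in\T_N^j$. By independence and Lemma \ref{lem:W}(1),
\begin{equation}\label{eq:Y}
E[Y_{\bx,n}]=0,\qquad\|Y_{\bx,n}\|_p\le Cn^{-j/2},\qquad\Delta(Y_{\bx,n})\le Cn^{-(j-1)/2}.
\end{equation}

\begin{lem}[Multiscale estimate]\label{lem:scale}
Let $n\le N$ be a power of $2$, and let $\bx\in\T_N^j$. Then
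$$
\nn{Y_\bx-Y_{\bx,n}}^2\le C\,\Phi_{j-1}(n^2).
$$
If $j\ge4$, then $\nn{\omega(Y_\bx-Y_{\bx,n})}\le C$ for every weight $\omega$.
\end{lem}

\begin{proof}
Below, $m$ and $m'$ run over the powers of $2$ smaller than $n$. Telescoping gives
\begin{equation}\label{eq:tele}
Y_\bx-Y_{\bx,n}=\sum_{i=1}^j\sum_m\big(W^i_{x_i,m}-W^i_{x_i,2m}\big)Z^i_m,
\end{equation}
where $Z^i_m=\prod_{i'<i}W^{i'}_{x_{i'},2m}\prod_{i'>i}W^{i'}_{x_{i'},m}$. Summation by parts gives
$$
W^i_{x,m}-W^i_{x,2m}=\sum_{b=0}^{2m-1}w_m(b)\big(W^i_{x+b}-W^i_{x+b+1}\big),\qquad0\le w_m(b)\le1 .
$$
By \eqref{eq:move}, the $(i,m)$ term of \eqref{eq:tele}, multiplied by any weight, has seminorm at most $Cm\cdot m^{-(j-1)/2}$. Summing over $m$ proves the lemma for $j\ne3$.

For $j=3$ this argument gives $(\log n)^2$ instead of $\log n$, so we must use orthogonality between scales. Fix $i$, omit it from the notation, and write $x=x_i$. Let $U_b=\sum_mw_m(b)Z_m$, with $w_m(b)=0$ for $b\ge2m$. By \eqref{eq:exch}, the $i$-th term of \eqref{eq:tele} equals
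$$
F=\sum_{d=1}^{N-1}\sum_{d'=1}^d\sum_{b=0}^{n-1}D^*_{x+b+d'}\big(\xi_{x+b,d}\,U_b\big).
$$
Thus $\sum_zh(s,z)\tau_zF$ is the divergence of a sum of fields indexed by $(d,d')$. The component with index $z+x+d'$ of the $(d,d')$ field is $\tau_{z+x}X^d_z(s)$, where
$$
X_z^d(s)=\sum_bh(s,z-b)\,\tilde\xi_b\tilde U_b,\qquad\tilde\xi_b=\tau_{-x-b}\,\xi_{x+b,d},\quad\tilde U_b=\tau_{-x-b}U_b .
$$
By Lemma \ref{lem:ito}, Minkowski's inequality and stationarity,
\begin{equation}\label{eq:cubic}
\nn F\le C\sup_{h\in\mathcal H}\sum_dd\,\Big(\int_0^\theta\sum_z\|X^d_z(s)\|_p^2\,ds\Big)^{1/2}.
\end{equation}

Each $\tilde\xi_b$ depends only on the sites in $B=\{0,\dots,d\}$, and $\|\tilde\xi_b\|_p\le Ce^{-cd}$. The function $\tilde U_b$ has mean zero and depends on a set of sites disjoint from that of $\tilde\xi_b$. Consequently
\begin{gather*}
\delta_y(\tilde\xi_b\tilde U_b)=\|\tilde\xi_b\|_p\,\delta_y(\tilde U_b)\quad(y\notin B),\\
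\big\|E[\tilde\xi_b\tilde U_b|\eta_B]\big\|_p\le\|\tilde\xi_b\|_p\sum_{y\in B}\delta_y(\tilde U_b).
\end{gather*}
Applying the first inequality of \eqref{eq:ES} to $X^d_z(s)$, we obtain
$$
\|X_z^d(s)\|_p^2\le C(d+1)e^{-2cd}\sum_y\Big(\sum_b|h(s,z-b)|\,\delta_{y+x+b}(U_b)\Big)^2 .
$$
Let $\pi_m(y)=\sum_{b=0}^{2m-1}\delta_{y+x+b}(Z_m)$. Young's inequality in $z$ gives
$$
\sum_z\|X_z^d(s)\|_p^2\le C(d+1)e^{-2cd}\,\|h(s,\cdot)\|_{\ell^2}^2\sum_y\Big(\sum_m\pi_m(y)\Big)^2 .
$$
As $Z_m$ has two factors, $\Delta(Z_m)\le Cm^{-1/2}$. Since $2m\le N$, this yields $\max_y\pi_m(y)\le Cm^{-1/2}$ and $\sum_y\pi_m(y)\le Cm^{1/2}$. Therefore
$$
\sum_y\Big(\sum_m\pi_m(y)\Big)^2\le C\sum_{m\le m'}(m/m')^{1/2}\le C\log n .
$$
With \eqref{eq:cubic} we get $\nn F^2\le C\log n\le C\Phi_2(n^2)$.
\end{proof}

\begin{lem}\label{lem:Y}
Let $\theta\ge1$ and $\bx\in\T_N^j$. Then
\begin{equation}\label{eq:Y1}
\nn{Y_\bx}^2\le C\big\{\Phi_{j-1}(\theta)+\theta N^{1-j}\big\}.
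\end{equation}
If $1\le L\le N$ and $|x_i|\le L$ for all $i$, then
\begin{equation}\label{eq:Y2}
\nn{Y_\bx-Y_{\mathbf 0}}^2\le C\,\Phi_{j-1}(L^2\wedge\theta).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:static} and \eqref{eq:Y}, $\nn{Y_{\bx,n}}^2\le C\theta n^{1-j}$. Note also that $n^{3-j}\le C\Phi_{j-1}(n^2)$. So \eqref{eq:Y1} follows from Lemma \ref{lem:scale}, with $n$ the largest power of $2$ not exceeding $N\wedge\sqrt\theta$.

For \eqref{eq:Y2}, take the largest power $n\le L\wedge\sqrt\theta$. By Lemma \ref{lem:scale}, it suffices to show that $\nn{Y_{\bx,n}-Y_{\mathbf 0,n}}^2\le Cn^{3-j}$. If $\sqrt\theta\le L$, this follows from the first bound of this proof. Otherwise, move the points $x_i$ to $0$ in at most $jL\le2jn$ unit steps. The difference $W^i_{x,n}-W^i_{x+1,n}$ is an average of terms $W^i_{x'}-W^i_{x'+1}$. So, by \eqref{eq:move}, each step costs at most $Cn^{-(j-1)/2}$.
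\end{proof}

We now expand a function $F\in L^p(\mu)$ of $\eta_\La$. Define $F_\bx$, for $\bx\in\La^j$ and $0\le j\le J$, recursively from $F_\emptyset=F$. Given $\bx$, enumerate $\La$ as $y_1,y_2,\dots$, in a way that does not depend on $F$ and with $y_1$ equal to the last entry of $\bx$ if $\bx\ne\emptyset$. Put
$$
c_\bx=E[F_\bx],\qquad F_{\bx y_i}=S_{y_i}E_{y_{i-1}}\cdots E_{y_1}F_\bx .
$$
These depend linearly on $F$. Lemma \ref{lem:S} and induction show that $F_\bx$ and $\partial_y^*F_{\bx y}$ belong to $L^2(\mu)$, and that
\begin{equation}\label{eq:rec}
F_\bx=c_\bx+\sum_{y\in\La}\partial_y^*F_{\bx y},\qquad|c_\bx|+\|F_{\bx y}\|_{(y)}\le C\|F\|_p .
\end{equation}
The choice of $y_1$ matters here: it ensures that $E_{y_1}F_\bx\in L^p(\mu)$.

\begin{prop}[Expansion]\label{prop:exp}
We have
\begin{equation}\label{eq:exp}
\Big[\!\!\Big[F-\sum_{j=0}^{J-1}\sum_{\bx\in\La^j}c_\bx Y_\bx\Big]\!\!\Big]^2\le C\big(1+\theta N^{1-J}\big)\|F\|_p^2 .
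\end{equation}
Moreover, as $\la\to0$,
\begin{equation}\label{eq:taylor}
\tilde F(u(\la))=\sum_{j=0}^{J-1}\la^j\sum_{\bx\in\La^j}c_\bx+O(\la^J).
\end{equation}
\end{prop}

\begin{proof}
Assume $\|F\|_p=1$. For $0\le j\le J$, let
$$
\Xi_j=(1-\beta^0)\prod_{i=j+1}^J(1-\beta^i),\qquad T_j=\sum_{\bx\in\La^j}F_\bx Y_\bx\Xi_j .
$$
For $j<J$, $\bx\in\La^j$ and $y\in\La$, the first identity in \eqref{eq:alpha} gives
$$
(1-\beta^{j+1})\,\partial_y^*F_{\bx y}=\sum_d(\partial_y^*-\partial_{y+d}^*)\big(F_{\bx y}\,\alpha^{j+1}_{y,d}\big)+F_{\bx y}W_y^{j+1}.
$$
Multiply by $Y_\bx\Xi_{j+1}$, which depends neither on $\eta_\La$ nor on $\eta_{\cC_{j+1}}$. By \eqref{eq:div}, \eqref{eq:weight} and \eqref{eq:rec}, the $d$-th divergence term then has seminorm at most $Cd\,e^{-cd}$. Summing over $d$, $y$ and $\bx$, we obtain
$$
\Big[\!\!\Big[T_j-T_{j+1}-\sum_{\bx\in\La^j}c_\bx Y_\bx\Xi_j\Big]\!\!\Big]\le C .
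$$

By independence and \eqref{eq:alpha}, the functions $F-T_0=F(1-\Xi_0)$ and $Y_\bx(1-\Xi_j)$ have $L^p$ norm at most $Ce^{-cN}$. By \eqref{eq:triv}, their seminorms are at most $C(\theta N^{1-J})^{1/2}$.

It remains to bound $T_J$. It is a sum of boundedly many terms $C\omega Y_\bx$, with $\omega$ a weight and $\bx\in\La^J$. Let $n\in(N/2,N]$ be a power of $2$. Since $J\ge4$, Lemma \ref{lem:scale}, \eqref{eq:triv}, \eqref{eq:weight} and \eqref{eq:Y} give
$$
\nn{\omega Y_\bx}\le C+\sqrt{\theta N}\,\|\omega Y_{\bx,n}\|_*\le C+C\sqrt{\theta N}\,N^{-J/2}.
$$
This proves \eqref{eq:exp}.

For small $\la$, the function $\exp(\la\sum_{y\in\La}\eta(y))$ and its gradient lie in $L^2(\mu)$. After a cutoff, it may thus be used as a test function in \eqref{eq:rec}. This gives $\tilde F_\bx(u(\la))=c_\bx+\la\sum_y\tilde F_{\bx y}(u(\la))$, and iteration yields \eqref{eq:taylor}.
\end{proof}

\begin{prop}\label{prop:A}
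Let $f$ be as in Theorem \ref{thm:main}, and let $\ell_0\le L\le N$. Let $A\subset\T_N$ consist of $k$ points with $|y|\le L$, and put $\eta^A=\prod_{y\in A}\eta(y)$. Then
$$
K\Big(f-\frac{\tilde f^{(k)}(0)}{k!}\,\eta^A\Big)^2\le CR_k(L)\,\|f\|_p^2 .
$$
\end{prop}

\begin{proof}
Assume $\|f\|_p=1$, denote the function on the left by $F$, and take $\La=\La_{\ell_0}\cup A$. Then $\|F\|_p+\Delta(F)\le C$, and $\tilde F$ vanishes to order $k+1$ at $0$. If $\theta\le1$, then $R_k(L)\ge c\theta$, and \eqref{eq:static} suffices.

Let $\theta\ge1$, so that $R_k(L)\ge c$. By \eqref{eq:split} and \eqref{eq:exp}, it is enough to prove that $\nn{\sum_{\bx\in\La^j}c_\bx Y_\bx}^2\le CR_k(L)$ for each $j<J$. For $j>k$ this follows from \eqref{eq:Y1}. For $j\le k$, \eqref{eq:taylor} shows that $\sum_{\bx\in\La^j}c_\bx=0$. The term $j=0$ thus vanishes, and for $1\le j\le k$,
$$
\sum_{\bx\in\La^j}c_\bx Y_\bx=\sum_{\bx\in\La^j}c_\bx(Y_\bx-Y_{\mathbf 0}).
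$$
For $j=k$ we conclude by \eqref{eq:Y2}.

For $j<k$ we claim that $c_\bx=0$ unless $\bx\in\La_{\ell_0}^j$. Then \eqref{eq:Y2}, with $\ell_0$ in place of $L$, bounds the sum by a constant. To prove the claim, we treat $f$ and $\eta^A$ separately. If $\bx$ has an entry $y\notin\La_{\ell_0}$, then $f_\bx=0$, because $S_y$ annihilates functions that do not depend on $\eta(y)$. As for $\eta^A$, some $y\in A$ does not occur in $\bx$, since $j<k$. The operator $E_y$ commutes with all the operators that define $(\eta^A)_\bx$, and $E_y\eta^A=0$. Hence $E[(\eta^A)_\bx]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $r^{\ell;k}$ is the average, over $A\subset\La_\ell$, of the functions in Proposition \ref{prop:A}. Take $L=\ell$ and use the convexity of $K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(1) We have
$$
\bar\eta^2-\frac{\sigma^2}{2\ell+1}=Q_2^\ell+\frac{s_\ell^2-\sigma^2}{2\ell}+\frac{\sigma^2}{2\ell(2\ell+1)},\qquad s_\ell^2=\frac1{2\ell}\sum_{y\in\La_\ell}\eta(y)^2-Q_2^\ell .
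$$
Here $E[s_\ell^2]=\sigma^2$ and $\Delta(s_\ell^2)\le C$. By \eqref{eq:static} and \eqref{eq:triv}, the last two terms of the first identity contribute at most $C\theta\ell^{-2}$ and $C\theta N\ell^{-4}$ to $K^2$. The last of them is absent for the centering $\sigma^2/(2\ell)$. Finally, $R_2(\ell)\le C(\ell+\theta\ell^{-2})$.

(2) Let $g=\eta(0)^2-\sigma^2-\var'(0)\eta(0)$. Then $\tilde g$ vanishes to order $2$ at $0$. A computation with cumulants gives $\tilde g''(0)=2+\var''(0)=E[g^2]/\sigma^4>0$. Hence $2\ell+\var''(0)/2\ge1$. Moreover,
$$
\hat Q^\ell-Q_2^\ell=\frac1{2\ell+\var''(0)/2}\Big\{\frac1{2\ell}\sum_{y\in\La_\ell}\tau_yg-\frac{\tilde g''(0)}2Q_2^\ell\Big\}.
$$
The braces contain an average of the functions $\tau_y(g-\frac12\tilde g''(0)\eta^{A-y})$. Since $K$ is shift invariant, Proposition \ref{prop:A} with $L=2\ell$ applies, and $R_2(2\ell)\le4R_2(\ell)$.
\end{proof}

\section{Proofs of Theorems \ref{thm:lower} and \ref{thm:nec}}\label{sec:lower}

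\subsection{Optimality of the rates}

Let $\ga=0$ and $r=r^{\ell;k}$. Since $K$ increases with $p$, we may take $p=2$. Constants may now depend on $f$. Write $\cD(\psi)=\frac12\sum_xE[(D_x\psi)^2]$.

\begin{lem}\label{lem:var}
For $F\in L^2(\mu)$, a nonzero function $h$ on $\T_N$ and a nonzero polynomial $\psi$,
$$
K(F)^2\ge c\,\frac{E\big[\psi\sum_zh(z)\tau_zF\big]^2}{\|h\|_{\ell^2}^2\big(\theta^{-1}\|\psi\|_2^2+\cD(\psi)\big)} .
$$
\end{lem}

\begin{proof}
The process is reversible, so its generator $\mathcal L$ on $L^2(\mu)$ is self-adjoint. It extends \eqref{eq:gen}. By a cutoff, polynomials belong to its form domain, and the form equals $\cD$ on them. Let $X=\sum_zh(z)\tau_zF$, and let $e_X$ be the spectral measure of $-\mathcal L$ associated with $X$. Then
$$
\E\big[\cA_\theta(h,F)^2\big]=2\int\frac{\theta s-1+e^{-\theta s}}{s^2}\,e_X(ds)\ge c\,\theta\,E\big[X(\theta^{-1}-\mathcal L)^{-1}X\big].
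$$
Apply the Schwarz inequality, and note that $|h|_2^2=\theta\|h\|^2_{\ell^2}$.
\end{proof}

For $\fa:\T_N\to[0,1]$, let $X^\fa=\sum_x\fa(x)\eta(x)$, and define the Appell polynomials
$$
P_j^\fa=\frac{d^j}{d\la^j}\Big|_{\la=0}\frac{e^{\la X^\fa}}{E[e^{\la X^\fa}]} .
$$
For $j\ge1$ they are centered, and
\begin{equation}\label{eq:P}
D_xP_j^\fa=j\big(\fa(x-1)-\fa(x)\big)P_{j-1}^\fa,\qquad\|P_j^\fa\|_2^2\le C|\mathrm{supp}\,\fa|^j .
\end{equation}
The bound holds because $P_j^\fa$ is homogeneous of degree $j$ in $X^\fa$ and its moments, and $\|X^\fa\|_q\le C_q|\mathrm{supp}\,\fa|^{1/2}$.

Suppose that $F$ depends only on $\eta_\La$ and that $\tilde F$ vanishes to order $j$ at $0$. By independence, $E[P_j^\fa\tau_zF]$ is a homogeneous polynomial of degree $j$ in $(\fa(z+y))_{y\in\La}$. Its coefficients are bounded by $C(|\La|,j)\|F\|_2$, and its value at $(1,\dots,1)$ is $\sigma^{2j}\tilde F^{(j)}(0)$. Hence
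\begin{equation}\label{eq:pair}
\big|E[P_j^\fa\tau_zF]-\sigma^{2j}\tilde F^{(j)}(0)\fa(z)^j\big|\le C\|F\|_2\sum_{y\in\La}|\fa(z+y)-\fa(z)| .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Write $K=K(r)$. We must show that $K^2\ge cR_k(\ell)$.

\emph{Step 1: the smallest and the largest scale.} Take $h=1_{\{0\}}$ in Lemma \ref{lem:var}. For large $\ell$, take $\psi=P_k^\fa$ with $\fa=1_{\La_{\ell_0}}$. Then $E[\psi r]\to\sigma^{2k}\tilde f^{(k)}(0)\ne0$ as $\ell\to\infty$, because $\|Q_k^\ell\|_2\to0$. For the finitely many other $\ell$, take $\psi=P_{k+1}^\fa$ with $\fa=1_{\La_\ell}$. Then $E[\psi r]=\sigma^{2k+2}\tilde f^{(k+1)}(0)\ne0$. In both cases we obtain $K^2\ge c(\theta\wedge1)$. This settles the case $\theta\le1$, and we assume $\theta\ge1$ from now on.

Next take $h\equiv1$ and $\psi=P_{k+1}^\fa$ with $\fa\equiv1$. Then $\cD(\psi)=0$, $\|\psi\|_2^2\le CN^{k+1}$, and the numerator in Lemma \ref{lem:var} is of order $N^2$. Thus
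\begin{equation}\label{eq:ends}
K^2\ge c\,(1+\theta N^{-k}).
\end{equation}

\emph{Step 2: test functions at scale $n$.} For integers $1\le n\le N/2$, let $\fa_n(x)=(1-|x|/n)_+$ and $P_{j,n}=P_j^{\fa_n}$. Let $h=1_{\{|z|\le n\}}$ if $j\le2$, and $h\equiv1$ if $j\ge3$. We claim that, for a large constant $n_0$,
\begin{equation}\label{eq:claim}
\mathrm{sgn}\big(\tilde f^{(j)}(0)\big)\sum_zh(z)E[P_{j,n}\tau_zr]\ge cn
\end{equation}
in each of the two cases
$$
\text{(a)}\ \ j=k+1,\ \ n_0\ell\le n\le N/2;\qquad\qquad\text{(b)}\ \ j=k,\ \ n_0\le n\le\ell/n_0 .
$$
Note that $\sum_z\fa_n(z)^j\ge n/(j+1)$ and $\sum_z|\fa_n(z+y)-\fa_n(z)|\le2|y|$.

In case (a), apply \eqref{eq:pair} to each function $f-\tilde f^{(k)}(0)\eta^A/k!$ with $A\subset\La_\ell$. The errors add up to $O(\ell)$, which proves \eqref{eq:claim}.

In case (b), apply \eqref{eq:pair} to $f$; the errors add up to $O(1)$. For the other part of $r$, we have $E[P_{k,n}\tau_z\eta^A]=k!\,\sigma^{2k}\prod_{y\in A}\fa_n(z+y)$. Hence
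$$
0\le E[P_{k,n}\tau_zQ_k^\ell]\le C\bar\fa(z)^k,\qquad\bar\fa(z)=\frac1{2\ell}\sum_{y\in\La_\ell}\fa_n(z+y).
$$
Since $\bar\fa\le n/\ell$ and $\sum_z\bar\fa(z)=n$, we get $\sum_zh(z)\bar\fa(z)^k\le Cn^2/\ell$ for either choice of $h$. This proves \eqref{eq:claim}.

\emph{Step 3: summing over scales.} Suppose that \eqref{eq:claim} holds for $n_1\le n\le n_2$, where $n_1\le n_2\le\sqrt\theta$. We show that
\begin{equation}\label{eq:range}
\Phi_{j-1}(n_2^2)-\Phi_{j-1}(n_1^2)\le CK^2 .
\end{equation}
For $j\ge4$ the left side is bounded, and \eqref{eq:ends} suffices. For $j\le2$, take $n=n_2$ and $\psi=P_{j,n}$. By \eqref{eq:P}, $\theta^{-1}\|\psi\|_2^2+\cD(\psi)\le Cn^{j-2}$. So Lemma \ref{lem:var} gives $K^2\ge cn^{3-j}$, as required.

For $j=3$, let $n$ run over the numbers $n_1,2n_1,4n_1,\dots$ not exceeding $n_2$, and let $M$ be their number. Set
$$
\psi=\sum_n\psi_n,\qquad\psi_n=\frac1n\sum_y\tau_yP_{3,n}.
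$$
By \eqref{eq:claim}, $|E[\psi\sum_z\tau_zr]|\ge cNM$. By \eqref{eq:P} and finite-range dependence, $\|\psi_n\|_2^2\le CNn^2$. Hence $\|\psi\|_2^2\le CN\theta$.

By \eqref{eq:P}, $D_x\psi_n$ is a linear combination of shifts of $P_{2,n}$, and the absolute values of the coefficients add up to at most $6/n$. If $\kappa_4$ denotes the fourth cumulant of $\nu$, then
$$
E[P_2^\fa P_2^{\fa'}]=2\sigma^4\Big(\sum_x\fa(x)\fa'(x)\Big)^2+\kappa_4\sum_x\fa(x)^2\fa'(x)^2 .
$$
It follows that $|E[D_x\psi_n\,D_x\psi_{n'}]|\le Cn/n'$ for $n\le n'$. Thus $\cD(\psi)\le CNM$. Lemma \ref{lem:var} with $h\equiv1$ now gives $K^2\ge cM$, which implies \eqref{eq:range}.

\emph{Step 4: conclusion.} By concavity, $\Phi_j(bt)\le b\Phi_j(t)$ for $b\ge1$. Apply \eqref{eq:range} in case (b), with $n_1=n_0$ and $n_2=\lfloor(\ell/n_0)\wedge\sqrt\theta\rfloor$. Together with \eqref{eq:ends}, it gives
$$
\Phi_{k-1}(\ell^2\wedge\theta)\le CK^2 .
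$$
If $n_2<n_1$, the left side is bounded and this still holds. Case (a), with $n_1=n_0\ell$ and $n_2=\lfloor(N/2)\wedge\sqrt\theta\rfloor$, gives
$$
\Phi_k(N^2\wedge\theta)\le CK^2+C\Phi_k(\ell^2\wedge\theta).
$$
If $n_2<n_1$, this holds because $N^2\wedge\theta\le C(\ell^2\wedge\theta)$. Finally, $\Phi_k\le\Phi_{k-1}$ and $\Phi_k(\theta)\le\Phi_k(N^2\wedge\theta)+\theta N^{-k}$. Combining these bounds with \eqref{eq:ends} proves the theorem.
\end{proof}

\begin{rem}
The additional terms in Corollary \ref{cor:main}(1) are caused by the centering. Let $\ga=0$ and $\tilde f''(u_0)\ne0$. Lemma \ref{lem:var} with $h\equiv1$ and $\psi=1$ shows that the term $TN^2/\ell^4$ is needed for the centering $\var(u_0)/(2\ell+1)$. With $\psi=\sum_x\eta(x)$, it shows that $TN/\ell^2$ is needed whenever $\var'(u_0)\ne0$.
\end{rem}

\subsection{Necessity of the Poincar\'e inequality}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
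For each $n$ there is a bounded Lipschitz function $\fa_n$, vanishing on $[-n,n]$, such that $\|\fa_n\|_{L^2(\nu)}=1$ and $\|\fa_n'\|_{L^2(\nu)}\le1/n$. Indeed, suppose that this fails for some $n$, and let $\pi$ be the projection of $\R$ onto $[-n,n]$. For every bounded Lipschitz $\fa$ we would have $\|\fa-\fa\circ\pi\|_2\le n\|\fa'\|_2$. Also $|\fa\circ\pi-\fa(0)|\le C_n\|\fa'\|_2$, because $\rho$ is bounded below on $[-n,n]$. These two bounds imply (P).

Let $g_n=|\fa_n(\eta(0))|^{2/p}$, so that $\|g_n\|_p=1$. Since $2/p\le1$, \eqref{eq:incr} gives
$$
\sup_{t\le\theta}\|g_n(\eta_t)-g_n(\eta_0)\|_p^p\le\sup_{t\le\theta}\E\big[|\fa_n(\eta_t(0))-\fa_n(\eta_0(0))|^2\big]\longrightarrow0 .
$$
Hence $\|\int_0^\theta g_n(\eta_s)ds\|_p\to\theta$.

Subtract from $g_n$ its $L^2(\nu)$ projection onto the polynomials in $\eta(0)$ of degree at most $k$, and call the result $f_n$. Then $\tilde f_n$ vanishes to order $k+1$ at $0$. The projection tends to $0$ in $L^p$, by H\"older's inequality and because $g_n$ vanishes on $\{|\eta(0)|\le n\}$. Taking $h=1_{\{0\}}$, for which $|h|_2=\sqrt\theta$, we obtain $\liminf_nK(f_n)/\|f_n\|_p\ge\sqrt\theta$. Since $\theta/N=NT$, the theorem follows.
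\end{proof}

\appendix
\section{Construction of the stationary dynamics}\label{sec:app}

We prove Lemma \ref{lem:exist}, with the normalization of Section \ref{sec:tools}. Its conclusion is known when $V$ is the sum of a $C_b^2$ function and a $C^2$ function whose second derivative lies between two positive constants; see Lemma 2.1 and the proof of Corollary 2.2 in \cite{DGP}. The proofs of Lemma \ref{lem:ito} and of \eqref{eq:incr} use only that conclusion, so they apply to such potentials.

Choose $\chi_n\in C_c^\infty(\R)$ with $0\le\chi_n\le1$ and $\chi_n=1$ on $[-n,n]$. The potential $V_n=\chi_nV+(1-\chi_n)\zeta^2$ belongs to the above class. Since $e^{-V_n}\le e^{-V}+e^{-\zeta^2}$, we have $e^{-V_n}\to e^{-V}$ in $L^1(\R)$, and $Z_n=\int e^{-V_n}\to1$.

Let $P_n$ be the law on $[0,\theta]$ of the stationary process with potential $V_n$. Let $P$ be the law of the possibly exploding process with potential $V$ started from $\mu$. Let $\Omega_n$ be the event that the path stays in $(-n,n)^{\T_N}$. The initial laws are tight, and \eqref{eq:incr} with $\psi=\eta(x)$ holds uniformly in $n$. Therefore $P_n(\Omega_n)\to1$.

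On $\Omega_n$ we have $P=Z_n^NP_n$, by pathwise uniqueness for locally Lipschitz drifts. Hence $P(\Omega_n)\to1$, so there is no explosion, and $P_n\to P$ in total variation. The same holds for $-\ga$. Stationarity and the identity in law under time reversal pass to this limit. \qed

\end{document}
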